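# Pivot last: short proofs for entrywise inversion of diagonally dominant matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghadiri, Nguyen and Yang [GNY] proved that a row diagonally dominant L-matrix with $L$-bit floating-point entries can be inverted to entrywise relative error $\epsilon$ in $\tilde O(n^3(L+\log(1/\epsilon)))$ bit operations. We prove this from scratch in about a page, without determinants, the matrix-tree theorem or any cited result. The idea is that the pivots may be taken in any order, and a row that is pivoted last enters the answer through a single division. We also give short proofs of the other six theorems announced in [GNY], two of them with better running times.

## 1. Results and previous work

An $n\times n$ matrix $N$ is *RDDL* if it has positive diagonal, nonpositive off-diagonal entries and nonnegative row sums. It is *SDDM* if it is also symmetric and invertible.

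Inequalities between arrays are entrywise, and $Z\approx_\epsilon X$ means $e^{-\epsilon}X\le Z\le e^{\epsilon}X$. Throughout, $\epsilon,\delta\in(0,1)$. The notation $\tilde O$ hides factors polylogarithmic in $n$ and in the bit lengths of the parameters.

**Theorem 1** (the main theorem, [GNY, Theorem 1.1]). *Let $N$ be an invertible RDDL matrix. Suppose it is given in $L$-bit floating point, either by its off-diagonal entries and row sums or by all its entries. Then one can deterministically compute $Z\approx_\epsilon N^{-1}$ in $\tilde O(n^3(L+\log(1/\epsilon)))$ bit operations.*

**Theorem 2** (integer inputs). *Let $N$ be an invertible RDDL matrix with $m$ nonzero entries, all integers in $[-U,U]$, where $U\ge2$. Let $b\in\{0,\dots,U\}^n$. With probability at least $1-\delta$, each quantity below can be computed to within $\approx_\epsilon$ at the stated cost. As in [GNY], $\kappa$ is a given bound on the condition number.*

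| | Output | Bit operations | In [GNY] |
|---|---|---|---|
| (a) | $N^{-1}b$ | $mn^{1+o(1)}\log^{O(1)}\frac{U\kappa}{\epsilon\delta}$ | Thm 1.3, same |
| (b) | $N^{-1}$, $N$ SDDM | $\tilde O(mn\log^2\frac{U}{\epsilon\delta})$ | Thm 1.4, same |
| (c) | $N^{-1}b$, $N$ SDDM | $\tilde O(m\sqrt n\log^2\frac{U}{\epsilon\delta})$ | Thm 1.5, same |
| (d) | $N^{-1}$ | $\tilde O(n^{(3+\omega)/2}\log U\log\frac1{\epsilon\delta})$ | Thm 1.6, $n^{\omega+1/2}$ |
| (e) | $N^{-1}$ | $\sqrt m\,n^{2+o(1)}\log^{O(1)}\frac{U\kappa}{\epsilon\delta}$ | Thm 1.7, $mn^{3/2+o(1)}$ |

Here $\omega$ is the matrix multiplication exponent. Since $\omega\ge2$ and $m\ge n$, parts (d) and (e) imply the bounds of [GNY]. They also give the improvements asked for in the last open question of that paper. For $\omega=2.372$, the exponent in (d) falls from $2.872$ to $2.686$.

### Previous proofs

Theorem 1 first appeared in [CGNPY]. The proof in [GNY] has two stages. It derives a perturbation bound from Cramer's rule, a case analysis of cofactors and the directed matrix-tree theorem. It then tracks errors through a recursive block inversion.

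The simplest earlier route I know comes from numerical analysis. It uses the subtraction-free elimination of Grassmann, Taksar and Heyman [GTH], analysed by O'Cinneide [O1, O2]. Alfa, Xue and Ye proved entrywise perturbation bounds for determinants, cofactors and inverses [AXY1]. They also gave a rounding analysis of inversion by this elimination [AXY2]. The recent account [INP] follows this route: a perturbation theorem, an accurate LU factorization, and two triangular solves.

Avoiding subtraction is not enough by itself. Naive propagation lets the relative error triple at each pivot, which would require $\Theta(n)$ bits of precision.

For Theorem 2, I know only the proofs in [GNY]. Farfan, Ghadiri and Yang [FGY] improve (c) to almost-linear time when $\epsilon$ is not too small. They add low-diameter covers to the framework of [GNY], and I do not reprove their result.

### What is new

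- **Theorem 1 (Section 2).** The algorithm is a Gauss–Jordan form of [GTH] and is not new. Perturbing one row at a time is, as I recall, O'Cinneide's device. The new step is to read the perturbation bound off the algorithm itself, by pivoting the perturbed row last. This one lemma also handles every rounding error in the elimination. No separate perturbation theory, factorization or triangular solve remains.
- **Theorem 2(a)–(c) (Section 4).** I keep two ideas of [GNY]: fix large coordinates first, and predict a column from a neighbouring one. One use of the maximum principle replaces their substitution, extraction, truncation and boundary lemmas. A fixed partition replaces their adaptive ball growing.
- **Theorem 2(d), (e) (Section 5).** I keep the random hitting set of [GNY], a device familiar from [UY]. A new truncation argument then reduces the problem to Theorem 1. It needs no distance computations, and it does not use Storjohann's exact solver [S].

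## 2. Proof of Theorem 1

Define the *rates* of $N$ by $w_{ij}=-N_{ij}$ for $i\ne j$, $w_{ii}=0$, and $w_{i0}=\sum_jN_{ij}$. Put $d_i=\sum_{j=0}^nw_{ij}=N_{ii}$. With the convention $x_0=0$,

$$(Nx)_i=\sum_{j=0}^n w_{ij}(x_i-x_j).\tag{1}$$

The *graph* of $N$ has an edge $i\to j$ whenever $w_{ij}>0$.

### The algorithm

A *tableau* consists of $n$ nonnegative rows $(w_{i0},\dots,w_{in}\mid B_i)$, with $w_{ii}=0$ and $B_i\in\mathbb R^n$. It represents the equations

$$\sum_{j=0}^n w_{ij}(X_i-X_j)=B_i\qquad(1\le i\le n)$$

in row vectors $X_i$, where $X_0=0$. Call it *regular* if the solution $X$ is unique. In that case every $d_i$ is positive. We start from the rates of $N$ and $B=I$, so that $X=N^{-1}$.

To *pivot on $k$*, perform the following update for each $i\ne k$:

> Add $\alpha=w_{ik}/d_k$ times row $k$ to row $i$. Then set $w_{ik}$ and $w_{ii}$ to zero.

This adds $\alpha$ times equation $k$ to equation $i$, because

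$$w_{ik}(X_i-X_k)+\alpha\sum_jw_{kj}(X_k-X_j)=\alpha\sum_jw_{kj}(X_i-X_j).$$

So the solution set is unchanged. Column $k$ of the rates becomes zero and stays zero. The algorithm pivots on $1,\dots,n$ and returns $X_i=B_i/w_{i0}$. This takes $O(n^3)$ additions, multiplications and divisions of nonnegative numbers.

### The lemma

**Lemma 3 (pivot last).** *Multiply the entries of one row of a regular tableau by arbitrary factors in $[e^{-\eta},e^{\eta}]$. The new tableau is regular, and its solution satisfies $X'\approx_{2\eta}X$.*

*Proof.* Let $k$ be that row. In both tableaux, pivot exactly on every index except $k$. Row $k$ is never added to another row, so the other rows are identical in the two runs. Hence row $k$ undergoes the same linear maps in both runs. These maps have nonnegative coefficients, so the two versions of row $k$ remain within factors $e^{\pm\eta}$.

The equations now read

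$$X_k=\frac{B_k}{w_{k0}},\qquad X_i=\frac{B_i+w_{ik}X_k}{d_i}\quad(i\ne k).$$

The denominators are positive in the first run, and hence in the second. The first formula gives $X'_k\approx_{2\eta}X_k$. The second then gives $X'_i\approx_{2\eta}X_i$. ∎

### Rounding errors

Let $u=\epsilon/(4n^3)$. Use $O(\log(n/\epsilon))$-bit significands and round to nearest, so that each operation errs by a factor within $e^{\pm u}$.

Computing one updated entry involves at most $n+2$ roundings, including those in $d_k$. So a computed row update is an exact update of the stored tableau, followed by a perturbation of that row with $\eta=(n+2)u$. The exact update preserves the solution. By Lemma 3, the perturbation changes it by factors within $e^{\pm2(n+2)u}$.

There are $n$ input rows to round, $n(n-1)$ row updates, and one final division per entry. The total error in the logarithm of an output entry is therefore at most

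$$2nu+2n(n-1)(n+2)u+u\le4n^3u=\epsilon .$$

### Size of the exponents

Choose $\Lambda$, with $\log\Lambda=2^{O(L)}+O(\log n)$, so that initially all nonzero rates are at least $1/\Lambda$ and all $d_i\le\Lambda/4$. Exact updates do not increase $d_i$, and rounding increases it by less than a factor $2$ overall. So when $i,j,k$ are distinct, pivoting on $k$ replaces $w_{ij}$ by at least $\max(w_{ij},\,w_{ik}w_{kj}/\Lambda)$.

Now apply the Floyd–Warshall induction. For unpivoted $j\ne i$, consider simple paths from $i$ to $j$ in the input graph whose interior vertices have all been pivoted. The stored $w_{ij}$ is nonzero only if such a path exists. A path with $\ell$ edges gives $w_{ij}\ge\Lambda^{1-2\ell}$, as one sees by splitting it at the latest pivot.

Thus nonzero rates stay in $[\Lambda^{-2n},\Lambda]$, and nonzero multipliers $\alpha$ lie within $\Lambda^{\pm O(n)}$. Over $n$ pivots, nonzero entries of $B$ stay within $\Lambda^{\pm O(n^2)}$. All exponents therefore have $O(L+\log n)$ bits. With fast integer arithmetic, each operation costs $\tilde O(L+\log(1/\epsilon))$.

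### If the diagonal is given instead of the row sums

Normalize the input significands to $L$ bits. To find $w_{i0}$, subtract the other rates of row $i$ from $N_{ii}$ exactly, in decreasing order. Stop if the next rate is at most $u/(2n)$ times the remainder. The result is $\approx_u w_{i0}$.

Before each subtraction, the remainder is at most $2n/u$ times the rate being subtracted, and is a multiple of that rate's last binary place. So it has $O(L+\log(n/u))$ bits. By Lemma 3 this step adds error at most $2nu$, which is absorbed by halving $u$.

This completes the proof of Theorem 1. ∎

### The companion reduction

Theorem 1.2 of [GNY] reduces all-pairs shortest paths (APSP) to this problem. For completeness, here is their argument in brief.

Take $n\ge3$ and integer edge lengths $\ell_{ij}\in[1,M]$. Put $q=2^{-n^2M}$, and let $A_{ij}=q^{\ell_{ij}}$ on edges and $0$ elsewhere. Then $I-A$ is RDDL, with inverse $\sum_kA^k$. At most $n^\ell$ walks from $i$ have total length $\ell$. So if the distance from $i$ to $j$ is $d<\infty$,

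$$q^d\le(I-A)^{-1}_{ij}\le\sum_{\ell\ge d}(nq)^\ell\le2n^{nM}q^d<e^{-1.4}q^{d-1}.$$

The last step uses $(2^n/n)^{nM}\ge(8/3)^3>2e^{1.4}$. Hence any $Z\approx_{0.7}(I-A)^{-1}$ determines all distances.

The APSP hypothesis has since been refuted [AV], so this reduction no longer indicates that cubic time is optimal.

## 3. Tools for Theorem 2

Write $G=N^{-1}$, $W=(w_{ij})_{i,j\ge1}$ and $D=\operatorname{diag}(d_i)$. Section 2 shows that $G\ge0$.

Pivoting on a set $A$ makes $N_{AA}$ a positive diagonal matrix. So every principal submatrix of $N$ is an invertible RDDL matrix. It follows that every vertex has a path to $0$, since otherwise the vertices reachable from it would index a submatrix with zero row sums.

**Maximum principle.** *If $Ny\ge0$ on $A$ and $y\ge0$ outside $A$, then $y\ge0$.* Indeed, $N_{AA}y_A\ge0$ and $N_{AA}^{-1}\ge0$.

**Walks.** We have $G=\sum_k(D^{-1}W)^kD^{-1}$. The series converges because $v=G\mathbf 1>0$ satisfies $D^{-1}Wv<v$. Thus $G_{ij}$ is a sum of weights of walks from $i$ to $j$. For integer input, a path with $h$ vertices has weight at least $U^{-h}$.

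Let $G^R$ be the inverse of $N$ with the rows and columns in $R$ deleted, padded with zeros. It counts the walks avoiding $R$, so it decreases as $R$ grows. In particular, principal submatrices have condition number at most $\kappa$.

For integer input and $x=Gb$, every nonzero $x_i$ is at least $U^{-n}$. The equation $d_ix_i=b_i+\sum_jw_{ij}x_j$ also gives

$$x_i\ge b_i/U,\qquad x_i\ge x_j/U\ \text{ whenever }w_{ij}>0.\tag{2}$$

**Cited results.** Theorem 2 uses three published normwise algorithms, in the same finite-precision forms as [GNY]. None of them gives relative accuracy for small entries.

Let $M$ be an invertible integer matrix of order at most $n$, with $\mu$ nonzero entries and condition number at most $\kappa$. Let $r\ge0$ be an integer vector, let $V\ge2$ bound the absolute values of all entries, and let $0<\tau<1$.

- **[ST].** If $M$ is SDDM, then $M^{-1}r$ can be found to additive error $\tau$, with probability $1-\delta$, in $\tilde O(\mu\log^2\frac{V}{\tau\delta})$ bit operations.
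- **[C+].** If $M$ is RDDL, the same task takes $\mu n^{o(1)}\log^{O(1)}\frac{V\kappa}{\tau\delta}$ bit operations.
- **[DDH].** $M^{-1}$ can be found to additive error $\tau$ in $\tilde O(n^\omega\log\frac{V\kappa}{\tau})$ bit operations.

We make $O(n^2)$ solver calls in all. Give each a failure probability of order $\delta/n^2$, and condition on their success. A run that exceeds its time bound is aborted.

## 4. Proof of Theorem 2(a)–(c)

Let $x=Gb$, and fix $\Gamma\ge\|G\mathbf 1\|_\infty$. In general we take $\Gamma=n\kappa$.

For SDDM matrices we take $\Gamma=n^2$. To justify this, put $y=G\mathbf 1$ and apply Cauchy–Schwarz along a path from its largest coordinate to $0$:

$$\|y\|_\infty^2/n\le\sum_{i>j\ge0}w_{ij}(y_i-y_j)^2=y^{\mathsf T}Ny\le n\|y\|_\infty .$$

Let $K$ be the least power of two with $K\ge12nU\Gamma/\epsilon$. Put $\gamma=2U\Gamma/K\le\epsilon/(6n)$.

We maintain a vector $z$ with $0\le z\le x$, starting from $z=0$. In round $t=1,\dots,n+1$, put $\theta=K^{-t}$. Call vertex $i$ *frozen* if $z_i\ge K^2\theta$ at the start of the round, and *live* otherwise. The round changes only live coordinates, and it must end with

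$$(b-Nz)_i\le2U\theta\qquad\text{for every live }i.\tag{3}$$

**Lemma 4.** *After round $t$,*

$$x-z\le t\gamma x+\gamma K^{1-t}\mathbf 1.\tag{4}$$

*During round $t$, frozen vertices have $x_i-z_i\le t\gamma x_i$, and live vertices have $x_i\le2K^2\theta$.*

*Proof.* For $t=0$, (4) follows from $x\le U\Gamma\mathbf 1$. At the start of round $t$, induction gives $x-z\le(t-1)\gamma x+\gamma K^2\theta\mathbf 1$. This implies the claims about frozen and live vertices.

Now consider, at the end of the round,

$$y=t\gamma x+2U\theta\,G\mathbf 1-(x-z).$$

It is nonnegative at frozen vertices. By (3), $Ny\ge0$ at live vertices. The maximum principle gives $y\ge0$, and (4) follows because $2U\Gamma\theta=\gamma K^{1-t}$. ∎

Nonzero coordinates of $x$ are at least $K^{-n}$. So after round $n+1$ we have $x-z\le(n+2)\gamma x\le\epsilon x/2$, and hence $z\approx_\epsilon x$. It remains to achieve (3) cheaply.

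**Relaxing a set $A$ of live vertices.** Let $y$ agree with $z$ outside $A$ and satisfy $Ny=b$ on $A$. The maximum principle gives $0\le y\le x$.

Compute $y_A$ to within $\theta/2$, subtract $\theta/2$, round down to multiples of $\theta$, and replace negative values by zero. Store the result in $z_A$. Then $z\ge0$ and $0\le y-z\le2\theta\mathbf 1$. For $i\in A$,

$$(b-Nz)_i=(N(y-z))_i\le d_i(y_i-z_i)\le2U\theta .$$

So (3) holds on $A$.

The system solved is $N_{AA}y_A=r$, where $r_i=b_i+\sum_{j\notin A}w_{ij}z_j$. Every term is a nonnegative multiple of $\theta$, and $r_i\le Uy_i\le2UK^2\theta$. So $r/\theta$ consists of $O(\log K)$-bit integers, and each $z_i$ is a floating-point number with an $O(\log K)$-bit significand.

Relaxing $A$ thus costs one solver call with $O(\log K)$-bit data. Its size is at most $\operatorname{vol}(A)$, the number of nonzero entries in the rows $A$ of $N$.

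**Proof of (a).** In each round, relax all live vertices using [C+]. ∎

The restated Theorem 1.3 of [GNY] also allows early stopping with a parameter $T$. For this, stop at the start of round $T+4$, unless the algorithm has already finished. By Lemma 4 the frozen coordinates are accurate, and they include every $i$ with $x_i\ge(nU)^{-T-1}$. This uses $O(T)$ solver calls, as that statement requires.

For (b) and (c) we use [ST]. We may assume the graph on $[n]$ is connected, by treating its components separately.

**Proof of (b).** Compute one column as in (a). Compute the others along a spanning tree.

Suppose column $k$ has been computed as $z'$, and we want $x=Ge_j$ for a neighbour $j$ of $k$. By (2) and the symmetry of $G$, columns $j$ and $k$ agree within a factor $U$. So $p=2Uz'$ satisfies $x\le p\le2U^2x$. Sort $p$. In each round, relax the live vertices with $p_i\ge\theta$.

Any other live vertex satisfies (3), because

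$$(b-Nz)_i=(N(x-z))_i\le Ux_i\le U\theta .$$

Vertex $i$ is relaxed only when $\theta/(2U^2)\le x_i\le2K^2\theta$, which happens in $O(1)$ rounds. So each further column has total volume $O(m)$. ∎

**Proof of (c).** Cut a depth-first tour of a spanning tree into $O(\sqrt n)$ segments of at most $\sqrt n$ edges. Assign each vertex to one segment containing it. This partitions the vertices into *blocks*. By (2), $x$ varies by a factor at most $U^{\sqrt n}$ within a block.

A block *wakes*, permanently, once it contains a vertex $i$ that has $b_i>0$ or has a neighbour $j$ with $z_j>0$. In each round, relax the live vertices of all awake blocks together. Repeat until no new block wakes. Vertices in sleeping blocks then have zero residual, so (3) holds.

By (2), an awake block contains a vertex with $x_i\ge\theta/U$. Hence vertex $i$ is relaxed only when

$$\theta U^{-\sqrt n-1}\le x_i\le2K^2\theta,$$

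which happens in $O(\sqrt n)$ rounds. So the first relaxations of all rounds have total volume $O(m\sqrt n)$. Every other relaxation follows the waking of a block. There are $O(\sqrt n)$ of these, each of volume at most $m$. ∎

## 5. Proof of Theorem 2(d), (e)

We eliminate all but a few random vertices in fixed precision, and apply Theorem 1 to the rest. Fixed precision may erase small rates entirely, so we need a different perturbation bound. Part (i) below is the classical path-product inequality (see [JS]).

**Lemma 5.** *Let $N$ be any invertible RDDL matrix of order at most $n$. Put $H_{ic}=G_{ic}/G_{ii}$ and $G_{0c}=0$. Then:*

- *(i) $G_{ji}H_{ic}\le G_{jc}$.*
- *(ii) $w_{ij}\,|G_{ic}-G_{jc}|\le H_{ic}$, including for $j=0$.*
- *(iii) If $|(N-N')G|\le\alpha H$ and $n\alpha\le1/4$, then $N'$ is invertible and $N'^{-1}\approx_{2n\alpha}G$.*

*Proof.* Let $x=Ge_c$ and $q=Ge_i/G_{ii}$. The maximum principle on the complement of $\{i\}$ gives $x\ge x_iq$ and $q\le\mathbf 1$. The first inequality is (i).

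It follows that $x_i-x_j\le x_i(1-q_j)$. So the positive terms of $(Nx)_i=\sum_jw_{ij}(x_i-x_j)$ total at most

$$x_i\sum_jw_{ij}(1-q_j)=x_i(Nq)_i=H_{ic}.$$

Since $(Nx)_i\ge0$, the negative terms total no more in absolute value. This proves (ii).

For (iii), put $F=(N-N')G$, so that $N'G=I-F$. By (i), $GH\le nG$, and so $|GF^k|\le(n\alpha)^kG$. Therefore $F^k\to0$ and $N'^{-1}=\sum_{k\ge0}GF^k$. This differs from $G$ by at most $\frac{n\alpha}{1-n\alpha}G$, which gives (iii). ∎

### The algorithm

For nonempty $R\subseteq[n]$, the block inversion formula reads

$$G=G^R+P\,G_{RR}\,Q,\qquad P=(I+G^RW)_{:,R},\quad Q=(I+WG^R)_{R,:}.\tag{5}$$

In particular, $PG_{RR}=G_{:,R}$ and $G_{RR}Q=G_{R,:}$.

The Schur complement $(G_{RR})^{-1}$ is RDDL, with rates

$$w^R_{ij}=w_{ij}+\sum_{k,l\ge1}w_{ik}G^R_{kl}w_{lj}\qquad(i\in R,\ j\in R\cup\{0\},\ j\ne i).\tag{6}$$

The case $j=0$ follows by eliminating the complement of $R$ from the system $N\mathbf 1=(w_{i0})_i$.

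Fix an integer $s$ with $1\le s\le n$, and put

$$\eta=\frac{\epsilon}{32n^2},\qquad h=\Big\lceil\frac ns\ln\frac{4n^5}{\eta\delta}\Big\rceil .$$

1. Let $S$ be the set of values of $s$ independent uniform samples from $[n]$.
2. Compute $Y\ge0$ such that $E=G^S-Y$ satisfies $0\le E_{ij}\le\eta(G^S_{ij}+U^{-h})$.
3. In (5) and (6), take $R=S$ and substitute $Y$ for $G^S$. This gives matrices $P',Q'$, and rates that define a matrix $M'$ through (1). Invert $M'$ by Theorem 1, and return $Y+P'M'^{-1}Q'$.

### Sampling

**Lemma 6.** *With probability at least $1-\delta/2$, both of the following hold:*

- *(i) $E\le2\eta G^R$ for every $R\subseteq S$ with $1\le|R|\le3$.*
- *(ii) All entries of $G^S$ are at most $U^h$.*

*Proof.* The set $S$ misses any fixed set of $h$ vertices with probability at most $\eta\delta/(4n^5)$.

Fix $i,j$ and $R\subseteq[n]$ with $1\le|R|\le3$. There are at most $n^5$ choices. Suppose $G^R_{ij}<U^{-h}$. Then every walk counted by $G^R_{ij}$ has more than $h$ distinct vertices, so

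$$\mathbb E\,G^{R\cup S}_{ij}\le\frac{\eta\delta}{4n^5}\,G^R_{ij}.$$

By Markov's inequality and a union bound, with probability at least $1-\delta/4$ we have $G^{R\cup S}_{ij}\le\eta G^R_{ij}$ for all such choices. When $R\subseteq S$, this gives $E_{ij}\le G^S_{ij}\le\eta G^R_{ij}$. If instead $R\subseteq S$ and $G^R_{ij}\ge U^{-h}$, step 2 gives $E_{ij}\le2\eta G^R_{ij}$ directly. This proves (i).

For (ii), fix a simple path from each vertex to $0$. With probability at least $1-\delta/4$, each of these paths reaches $S\cup\{0\}$ within $h$ steps. Consider the random walk with transition probabilities $w_{ij}/d_i$, stopped on $S\cup\{0\}$. Each visit to $j\notin S$ is the last with probability at least $U^{-h}$. So the expected number of visits to $j$ from $i$, which is $d_jG^S_{ij}$, is at most $U^h$. ∎

### Correctness

Let $M=(G_{SS})^{-1}$. Take $i,c\in S$ and $j\in S\cup\{0\}$ with $j\ne i$. Put $R=\{i,j,c\}\setminus\{0\}$.

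By Lemma 6(i) and (6), the $(i,j)$ rates of $M$ and $M'$ differ by

$$\sum_{k,l}w_{ik}E_{kl}w_{lj}\le2\eta\,w^R_{ij}.$$

Lemma 5(ii), applied to $(G_{RR})^{-1}$, gives $w^R_{ij}|G_{ic}-G_{jc}|\le H_{ic}$. Summing over $j$ and using (1), we get

$$|(M-M')G_{SS}|\le2n\eta\,H_{SS}.$$

By Lemma 5(iii), $M'$ is invertible and $M'^{-1}\approx_{4n^2\eta}G_{SS}$.

Next, let $P,Q$ be as in (5) with $R=S$. Since $0\le P'\le P$ and $0\le Q'\le Q$,

$$0\le G-(Y+P'G_{SS}Q')\le E+(EW)_{:,S}\,G_{S,:}+G_{:,S}\,(WE)_{S,:}.$$

For $k\in S$, Lemma 6(i) and (5) with $R=\{k\}$ give

$$(EW)_{ik}G_{kj}\le2\eta\,(G^{\{k\}}W)_{ik}G_{kj}\le2\eta\,G_{ij}.$$

In the same way $G_{ik}(WE)_{kj}\le2\eta G_{ij}$, and also $E\le2\eta G$. So the total deficit is at most $6n\eta G$.

Combining the two estimates, the output in exact arithmetic approximates $G$ with error at most $4n^2\eta+12n\eta\le\epsilon/2$.

Apart from the call to Theorem 1, step 3 uses a constant number of sums and products of nonnegative matrices. Lemma 3 controls the effect of rounding the rates of $M'$. So $O(\log(n/\epsilon))$-bit significands keep the remaining error below $\epsilon/2$. With ordinary matrix multiplication, step 3 costs $\tilde O(n^2s\log(1/\epsilon))$ bit operations.

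### The cost of step 2

**Proof of (d).** By Lemma 6(ii), the matrix $N$ with $S$ deleted has condition number at most $n^2U^{h+1}$. Invert it by [DDH] to additive error $\eta U^{-h}/2$. Subtract that amount from each entry, replace negative entries by zero, and pad with zeros. This gives $Y$ in $\tilde O(n^\omega h\log U)$ bit operations.

Take $s=\lceil n^{(\omega-1)/2}\rceil$. Then both $n^{\omega+1}/s$ and $n^2s$ are $O(n^{(3+\omega)/2})$. ∎

**Proof of (e).** For each column of $G^S$, run the algorithm of (a) on $N$ with $S$ deleted. Use accuracy $\eta$, and stop after $\min(h,n)+1$ rounds. If $h<n$, then (4) gives the guarantee required in step 2. Otherwise the run is complete, and the guarantee holds as well.

This takes $O(nh)$ solver calls of size at most $m$. Take $s=\lceil\sqrt m\,\rceil$. Then both $n^2m/s$ and $n^2s$ are $O(\sqrt m\,n^2)$. ∎
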